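# Topological quotient maps onto quantum $n$-space for arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field $k$, we construct topological quotient maps $\operatorname{spec}\mathcal O(k^n)\to\operatorname{spec}\mathcal O_{\mathbf q}(k^n)$ and $k^n\to\operatorname{prim}\mathcal O_{\mathbf q}(k^n)$ for every parameter matrix $\mathbf q$, and likewise for every quantum affine toric variety. We also determine when the maps on $n$-space can be chosen torus-equivariant. This is possible for all $\mathbf q$ if $n\le5$, and for all single parameter algebras. It is impossible for a certain matrix of signs whenever $n\ge6$ and $\operatorname{char}k\ne2$, which answers a question of Goodearl and Letzter.

## Introduction

An affine variety $V$ over an algebraically closed field $k$ is recovered from its coordinate ring as the space of maximal ideals. For a quantization $A$ of $\mathcal O(V)$, the corresponding object is the space $\operatorname{prim}A$ of primitive ideals, with the Zariski topology. In the standard examples this space consists of finitely many torus orbits, each well understood, and the difficulty lies in how the orbits fit together. Goodearl and Letzter [6] conjectured, for quantized semisimple groups and affine spaces, that $\operatorname{prim}A$ is a topological quotient of $V$ and that the prime spectrum $\operatorname{spec}A$ is a topological quotient of $\operatorname{spec}\mathcal O(V)$. A later formulation [4, Conjecture 1.6] also asks for equivariance. This paper settles both forms of the problem for quantum affine spaces.

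To be specific, let $\mathbf q=(q_{ij})$ be an $n\times n$ matrix over $k^\times$ with $q_{ii}=q_{ij}q_{ji}=1$. Let $A=\mathcal O_{\mathbf q}(k^n)$ be generated by $x_1,\dots,x_n$ with relations $x_ix_j=q_{ij}x_jx_i$, and let $R=\mathcal O(k^n)$. The torus $H=(k^\times)^n$ acts on both algebras by rescaling the generators. The main theorem of [6] gives $H$-equivariant topological quotient maps
$$\operatorname{spec}R\to\operatorname{spec}A\qquad\text{and}\qquad k^n\approx\max R\to\operatorname{prim}A$$
when $\operatorname{char}k=2$ or $-1$ lies outside the group $\langle q_{ij}\rangle$. Explicit formulas for toric varieties were given in [4], and a Poisson interpretation for torsionfree $\langle q_{ij}\rangle$ in [7]. The question whether the hypothesis on $-1$ can be removed was raised in [6, 5.6], and to our knowledge it has remained open, with or without equivariance.

The answer has two parts.

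**(I)** Topological quotient maps exist for every $\mathbf q$ (3.3), and they can be chosen to be morphisms of varieties on each piece of a finite stratification. The same holds for all quantum affine toric varieties (6.2).

**(II)** Equivariant quotient maps exist exactly when the centers of the quantum tori attached to $A$ admit a coherent family of characters (4.2). Such a family exists for every single parameter algebra, including $\mathcal O_{-1}(k^n)$ (4.4), and for every $\mathbf q$ when $n\le5$ (5.5). For every $n\ge6$, in characteristic not $2$, there is a matrix with entries $\pm1$ that admits no such family (4.3).

Section 1 compares inclusions of prime ideals in $A$ and $R$. It uses the stratification from [5] and maps on the strata like those of [6], and its first lemma is an instance of the description of closures proposed by Brown and Goodearl [2, Section 3]. Compatible characters can always be chosen along a chain of strata. In Section 2 we build polynomial maps that keep different chains apart, and in Section 3 we use them to prove (I) for affine spaces. For related results on surjections from affine space, see Forstnerič [3] and Kusakabe [9]. Sections 4 and 5 prove (II). The counterexample is a parity argument of the kind used by Mermin [10] in quantum mechanics. It was suggested by the role of the Petersen graph in [11], and the planar computation in (5.3) adapts an idea of Arkhipov [1]. Section 6 treats toric varieties.

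Throughout, $k$ is algebraically closed. A surjection $\phi$ is a *topological quotient map* if the closed subsets of its target are exactly those with closed inverse image. For points of a scheme, $z\le z'$ means that $z'$ lies in the closure of $z$.

## 1. Strata and central characters

We begin with the inclusions between prime ideals of a twisted monoid algebra. Quantum affine spaces are the main case, but other monoids will be needed in Section 6.

**1.1.** Let $\Gamma$ be a free abelian group of rank $n$, let $M$ be a finitely generated submonoid that generates $\Gamma$, and let $c:\Gamma\times\Gamma\to k^\times$ be a normalized $2$-cocycle. The twisted group algebra $k^c\Gamma$ has a basis $(x_\alpha)$ with $x_\alpha x_\beta=c(\alpha,\beta)x_{\alpha+\beta}$. Thus $x_\alpha x_\beta=\sigma(\alpha,\beta)x_\beta x_\alpha$ for the alternating bicharacter $\sigma(\alpha,\beta)=c(\alpha,\beta)c(\beta,\alpha)^{-1}$. Write $(y_\alpha)$ for the basis of the group algebra $k\Gamma$, and put
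$$A=k^cM,\qquad R=kM,\qquad H=\operatorname{Hom}(\Gamma,k^\times).$$
An element $h\in H$ multiplies $x_\alpha$ and $y_\alpha$ by $h(\alpha)$.

If $M=\mathbb Z_{\ge0}^n$, with standard basis $(\epsilon_i)$, then $A\cong\mathcal O_{\mathbf q}(k^n)$ for $q_{ij}=\sigma(\epsilon_i,\epsilon_j)$. Every $\mathbf q$ occurs, and replacing $c$ by another cocycle with the same $\sigma$ only rescales the $x_\alpha$ [6, 3.2, 4.1]. In general $A$ is a factor algebra of a quantum affine space.

**1.2.** A *face* of $M$ is a submonoid $F$ such that $\alpha,\beta\in M$ and $\alpha+\beta\in F$ imply $\alpha,\beta\in F$. There are finitely many faces. Let $\Gamma_F$ be the group generated by $F$, so that $M\cap\Gamma_F=F$, and set
$$S_F=\{\alpha\in\Gamma_F\mid\sigma(\alpha,\Gamma_F)=1\},\qquad A_F=k^c\Gamma_F,\qquad Z_F=k^cS_F,\qquad R_F=k\Gamma_F.$$
There are homomorphisms $A\to A_F$ and $R\to R_F$, which kill the monomials outside $F$ and invert those in $F$.

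Since the monomials are normal elements, the *support* $\{\alpha\in M\mid x_\alpha\notin P\}$ of a prime ideal $P$ is a face. Let $\operatorname{spec}_FA$ be the set of primes with support $F$, and define $\operatorname{prim}_FA$, $\operatorname{spec}_FR$ and $\max_FR$ similarly. For an ideal $\mathfrak z$ of $Z_F$, let $J_F(\mathfrak z)$ be the inverse image of $\mathfrak zA_F$ in $A$. For an ideal $\mathfrak a$ of $kS_F$, let $I_F(\mathfrak a)$ be the inverse image of $\mathfrak aR_F$ in $R$.

We use the following facts from [5, 1.2, 1.4, 1.5, 2.3]. The algebra $Z_F$ is the center of $A_F$ and is a Laurent polynomial ring. The map $J_F$ is an $H$-equivariant homeomorphism
$$\operatorname{spec}Z_F\to\operatorname{spec}_FA,$$
and it carries $\max Z_F$ onto $\operatorname{prim}_FA$. These facts are stated in [5] for quantum tori and quantum affine spaces, and they pass to the factor algebra $A$. We use $J_F$ to regard $\operatorname{spec}_FA$ as a scheme.

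**1.3.** Let $F'\subseteq F$ be faces. Then $S_F\cap\Gamma_{F'}\subseteq S_{F'}$, and $\Gamma_{F'}$ is a face of the monoid $F+\Gamma_{F'}$. Put $B=k^c(F+\Gamma_{F'})$ and $B_0=k(F+\Gamma_{F'})$. Killing the monomials outside $\Gamma_{F'}$ gives homomorphisms $\rho:B\to A_{F'}$ and $\rho_0:B_0\to R_{F'}$.

**Lemma.** *For ideals $\mathfrak z\subseteq Z_F$, $\mathfrak z'\subseteq Z_{F'}$, $\mathfrak a\subseteq kS_F$ and $\mathfrak a'\subseteq kS_{F'}$,*
$$J_F(\mathfrak z)\subseteq J_{F'}(\mathfrak z')\iff\rho(\mathfrak z\cap B)\subseteq\mathfrak z',$$
$$I_F(\mathfrak a)\subseteq I_{F'}(\mathfrak a')\iff\rho_0(\mathfrak a\cap B_0)\subseteq\mathfrak a'.$$

*Proof.* Put $L=\mathfrak zA_F\cap B$. The map $A\to A_{F'}$ factors through $\rho$, and $B$ is obtained from the image of $A$ by inverting the monomials in $F'$. Clearing denominators shows that $J_F(\mathfrak z)\subseteq J_{F'}(\mathfrak z')$ if and only if $\rho(L)\subseteq\mathfrak z'A_{F'}$.

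Grade $A_F$ by $\Gamma_F/S_F$. Then $L$ is homogeneous, with identity component $\mathfrak z\cap B$. For $\gamma\in\Gamma_{F'}$, its component of degree $\gamma+S_F$ is $x_\gamma(\mathfrak z\cap B)$, because $x_\gamma$ is a unit of $B$. All other components are killed by $\rho$. Hence $\rho(L)=\rho(\mathfrak z\cap B)A_{F'}$. The first equivalence follows, since $\rho(\mathfrak z\cap B)\subseteq Z_{F'}$ and $\mathfrak z'A_{F'}\cap Z_{F'}=\mathfrak z'$. The same argument, with the same grading, proves the second. ∎

**1.4.** A *character* of $Z_F$ is a $k$-algebra homomorphism $\chi:Z_F\to k$. The ratio of two characters, $\alpha\mapsto\chi_1(x_\alpha)/\chi_2(x_\alpha)$, is a homomorphism $S_F\to k^\times$. Each character gives an $H$-equivariant algebra isomorphism
$$\theta_\chi:Z_F\to kS_F,\qquad x_\alpha\mapsto\chi(x_\alpha)y_\alpha,$$
and hence an $H$-equivariant morphism
$$\phi_\chi:\operatorname{spec}_FR\to\operatorname{spec}_FA,\qquad\mathfrak p\mapsto J_F\bigl(\theta_\chi^{-1}(\mathfrak pR_F\cap kS_F)\bigr).$$
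This morphism is surjective, since $R_F$ is free over $kS_F$.

For $F'\subseteq F$, call characters of $Z_F$ and $Z_{F'}$ *compatible* if they agree on $x_\alpha$ for all $\alpha\in S_F\cap S_{F'}=S_F\cap\Gamma_{F'}$. A family $(\chi_F)$ indexed by all faces is *coherent* if $\chi_F$ and $\chi_{F'}$ are compatible whenever $F'\subseteq F$.

**Lemma.** *Let $F_0\supseteq\dots\supseteq F_r$ be faces.*

(a) *If $\chi_i$ is a character of $Z_{F_i}$, and each $\chi_i$ is compatible with $\chi_{i+1}$, then the $\chi_i$ are pairwise compatible.*

(b) *Every character of $Z_{F_0}$ belongs to such a family.*

*Proof.* Part (a) holds because $S_{F_i}\cap\Gamma_{F_l}\subseteq S_{F_j}$ for $i\le j\le l$. For (b), note that $Z_{F_{i+1}}$ is a commutative affine algebra, free over $k^c(S_{F_i}\cap S_{F_{i+1}})$. By the Nullstellensatz, the restriction of $\chi_i$ to this subalgebra extends to a character $\chi_{i+1}$. ∎

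**1.5 Proposition.** *Let $F'\subseteq F$, and let $\chi,\chi'$ be compatible characters of $Z_F,Z_{F'}$.*

(a) *If $\mathfrak p\in\operatorname{spec}_FR$ is contained in $\mathfrak p'\in\operatorname{spec}_{F'}R$, then $\phi_\chi(\mathfrak p)\subseteq\phi_{\chi'}(\mathfrak p')$.*

(b) *Every inclusion $P\subseteq P'$ with $P\in\operatorname{spec}_FA$ and $P'\in\operatorname{spec}_{F'}A$ arises in this way.*

*Proof.* Consider primes $P=J_F(\mathfrak z)$ and $P'=J_{F'}(\mathfrak z')$, and put $\mathfrak a=\theta_\chi(\mathfrak z)$ and $\mathfrak a'=\theta_{\chi'}(\mathfrak z')$. Compatibility says that $\rho_0\theta_\chi=\theta_{\chi'}\rho$ on $Z_F\cap B$. So (1.3) gives
$$P\subseteq P'\iff\rho_0(\mathfrak a\cap B_0)\subseteq\mathfrak a'\iff I_F(\mathfrak a)\subseteq I_{F'}(\mathfrak a').$$

(a) Take $P=\phi_\chi(\mathfrak p)$ and $P'=\phi_{\chi'}(\mathfrak p')$. Clearing denominators gives $\rho_0(\mathfrak pR_F\cap B_0)\subseteq\mathfrak p'R_{F'}$, which implies the middle condition.

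(b) Choose $\mathfrak p'$ with $\phi_{\chi'}(\mathfrak p')=P'$. It contains $I_{F'}(\mathfrak a')$, hence $I_F(\mathfrak a)$, hence a prime $\mathfrak p$ minimal over $I_F(\mathfrak a)$. The ring $R/I_F(\mathfrak a)$ embeds in its localization $E=R_F/\mathfrak aR_F$. Therefore $\mathfrak p$ has support $F$ and extends to a minimal prime of $E$. Since $E$ is free over the domain $kS_F/\mathfrak a$, its minimal primes meet that domain in zero. Thus $\phi_\chi(\mathfrak p)=P$. ∎

**1.6.** Let $X$ be a $k$-scheme of finite type. Call a map $\phi:X\to\operatorname{spec}A$ *piecewise regular* if $X$ is a finite disjoint union of reduced locally closed subschemes, on each of which $\phi$ is a $k$-morphism to some $\operatorname{spec}_FA$. Call $\phi$ *monotone* if $z\le z'$ implies $\phi(z)\subseteq\phi(z')$. Say that $\phi$ *lifts inclusions* if every pair $P\subseteq P'$ in $\operatorname{spec}A$ is the image of a pair $z\le z'$.

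**Proposition.** *If $\phi$ is piecewise regular, is monotone, and lifts inclusions, then $\phi$ is a topological quotient map. It restricts to a topological quotient map $X(k)\to\operatorname{prim}A$.*

*Proof.* The inverse image of a closed set is constructible and stable under specialization, hence closed. So $\phi$ is continuous. Lifting the pairs $P\subseteq P$ shows that $\phi$ is surjective.

Suppose that $W\subseteq\operatorname{spec}A$ has closed inverse image, and let $z_1,\dots,z_r$ be the generic points of $\phi^{-1}(W)$. By monotonicity, every member of $W$ contains some $\phi(z_i)$. Conversely, lifting of inclusions shows that any prime containing a member of $W$ lies in $W$. Hence $W$ is the closure of $\{\phi(z_1),\dots,\phi(z_r)\}$. This proves the first assertion.

By piecewise regularity, closed points map to primitive ideals. Moreover, if a primitive ideal lies in $\phi(Y)$ for a closed set $Y$, then it is the image of a closed point of $Y$. In particular $\phi(X(k))=\operatorname{prim}A$.

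Now let $W_0\subseteq\operatorname{prim}A$ satisfy $\phi^{-1}(W_0)\cap X(k)=Y\cap X(k)$ with $Y$ closed, and put $W=\phi(Y)$. Then $W\cap\operatorname{prim}A=W_0$. By Chevalley's theorem, $W$ meets each stratum in a constructible set. So $\phi^{-1}(W)$ is constructible and has the same closed points as $Y$, and therefore equals $Y$. By the first assertion $W$ is closed, and so $W_0$ is closed in $\operatorname{prim}A$. ∎

**1.7 Corollary.** *If $(\chi_F)$ is coherent, then the maps $\phi_{\chi_F}$ together form $H$-equivariant topological quotient maps $\operatorname{spec}R\to\operatorname{spec}A$ and $\max R\to\operatorname{prim}A$. The fibers of the second map in $\max_FR$ are the orbits of $S_F^\perp=\{h\in H\mid h(S_F)=1\}$.*

*Proof.* The first statement follows from (1.5) and (1.6). Two points of $\max_FR=\operatorname{Hom}(\Gamma_F,k^\times)$ have the same image exactly when they agree on $S_F$. Their ratio then extends to an element of $S_F^\perp$, because $k^\times$ is divisible. ∎

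## 2. Polynomial maps of affine space

This section is purely commutative. Its purpose is to cover several copies of $\mathbb A^m$, glued along their tori, by a single copy of $\mathbb A^m$. We assume $m\ge1$, and products of $m$-tuples are taken coordinatewise.

**2.1 Lemma.** *Let $f\in k[t_1,\dots,t_m]$ be nonzero, let $U=\{f\ne0\}$, and let $u:U\to(k^\times)^m$ be a morphism. There is a polynomial map $s:k^m\to k^m$, all of whose coordinates are congruent to $1$ modulo $f^2$, such that every fiber of $us:U\to k^m$ contains a point at which $us$ is étale.*

*Proof.* Choose distinct points $a_1,\dots,a_{m+1}\in U$. By the Chinese remainder theorem there are polynomial maps $p_1,\dots,p_{m+1}:k^m\to k^m$ that vanish at all these points, such that the derivative of $p_j$ at $a_l$ is the identity for $j=l$ and zero otherwise. For $\lambda=(\lambda_0:\dots:\lambda_{m+1})\in\mathbb P^{m+1}$ and $b\in k^m$, consider the system of $m$ equations
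$$G(t)=\lambda_0\bigl(u(t)-b\bigr)+f(t)^2u(t)\sum_{j=1}^{m+1}\lambda_jp_j(t)=0.$$
The triples $(t,\lambda,b)$ with $t\in U$, $G(t)=0$ and $\partial G/\partial t$ invertible form a variety that is étale over $\mathbb P^{m+1}\times k^m$. Its image is therefore open. Let $Y$ be the complement of this image.

If $\lambda_0=0$ and $\lambda_j\ne0$, then $a_j$ is a solution with invertible Jacobian, whatever $b$ is. So each fiber of $Y\to k^m$ is a closed subset of $\mathbb P^{m+1}$ that misses a hyperplane, and is finite. Thus $\dim Y\le m$, and some $\lambda$ with $\lambda_0=1$ lies outside the projection of $Y$ to $\mathbb P^{m+1}$. For this $\lambda$, take $s=(1,\dots,1)+f^2\sum_j\lambda_jp_j$. Then $G=us-b$, and the lemma follows. ∎

**2.2 Proposition.** *Let $\mu_1,\dots,\mu_N$ be isomorphisms of algebraic groups from $(k^\times)^m$ onto a torus $\mathbb T$. There are pairwise disjoint closed sets $D_1,\dots,D_N\subset\mathbb A^m$, whose union has complement $U$, and morphisms $g_j:U\cup D_j\to\mathbb A^m$ with the following properties.*

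(a) *Each $g_j$ maps $U$ into $(k^\times)^m$, and $\mu_j\circ g_j|_U$ does not depend on $j$.*

(b) *For each $j$, every point on a coordinate hyperplane is the image of a point at which $g_j$ is étale.*

(c) *Every point of $\mathbb A^m$ is the image of a point at which $g_N$ is étale.*

*Proof.* We choose polynomial maps $s_1,\dots,s_N$ in turn. Write $f_j$ for the product of the coordinates of $s_j$, and $D_j$ for the zero set of $f_j$. Given $s_1,\dots,s_{j-1}$, obtain $s_j$ from (2.1) with
$$f=f_1\cdots f_{j-1},\qquad u=u_j=\mu_j^{-1}\Bigl(\prod_{l<j}\mu_l\circ s_l\Bigr).$$
Since $u_js_j$ is surjective, $f_j\ne0$. For $l>j$, the coordinates of $s_l$ are congruent to $1$ modulo $f_j^2$. In particular the $D_j$ are pairwise disjoint. On $U\cup D_j$, define
$$g_j=u_js_jv_j,\qquad\text{where}\quad v_j=\mu_j^{-1}\Bigl(\prod_{l>j}\mu_l\circ s_l\Bigr).$$
On $U$ we have $\mu_j\circ g_j=\prod_l\mu_l\circ s_l$, which gives (a). Since $g_N=u_Ns_N$, (c) holds as well.

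For (b), let $b$ be a closed point with a zero coordinate, and choose a point $a$ over $b$ at which $u_js_j$ is étale. Necessarily $a\in D_j$. The coordinates of $v_j$ are Laurent monomials in functions congruent to $1$ modulo $f_j^2$. So $v_j(a)=(1,\dots,1)$, and $v_j$ has zero derivative at $a$. Hence $g_j(a)=b$ and $g_j$ is étale at $a$.

The image of an étale locus is open, so (b) and (c) hold for non-closed points too. ∎

## 3. Quotient maps for arbitrary parameters

We now cover $\operatorname{spec}R$ by charts, each of which meets only a chain of strata. On one chart, (1.4) supplies compatible characters, and (2.2) then merges the charts. The notation is that of Section 1.

**3.1.** Identify the torus $H$ with the open stratum $\operatorname{spec}_MR$. Suppose that $H=\mathbb T\times H_0$ is a product of subtori with $\dim\mathbb T=m\ge1$. Put $X=\mathbb A^m\times H_0$, and let $X^\circ=(k^\times)^m\times H_0$ be its open torus.

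An *atlas* is a list of isomorphisms $\mu_1,\dots,\mu_N:(k^\times)^m\to\mathbb T$ such that each map $(t,h)\mapsto\mu_j(t)h$ on $X^\circ$ extends to a morphism $\nu_j:X\to\operatorname{spec}R$, and such that:

(a) for each $j$, the supports of the primes in $\nu_j(X)$ form a chain $\mathcal C_j$;

(b) each pair $\mathfrak p\subseteq\mathfrak p'$ in $\operatorname{spec}R$ is the image under some $\nu_j$ of a pair $z\le z'$.

The map $\nu_j$ intertwines translations by $X^\circ$ with translations by $H$. Hence, if a pair lifts along $\nu_j$, so do all its $H$-translates.

**3.2 Proposition.** *If an atlas exists, then there is a piecewise regular, monotone map $\phi:X\to\operatorname{spec}A$ that lifts inclusions.*

*Proof.* Fix a character $\chi_M$ of $Z_M$. By (1.4), it extends for each $j$ to a pairwise compatible family $(\chi^j_F)_{F\in\mathcal C_j}$. Define $\psi_j:X\to\operatorname{spec}A$ by
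$$\psi_j(z)=\phi_{\chi^j_F}(\nu_j(z)),\qquad F=\text{the support of }\nu_j(z).$$
This map is piecewise regular, and it is monotone by (1.5a). On $X^\circ$ it equals $\phi_{\chi_M}\circ\nu_j$.

We claim that every pair $P\subseteq P'$ lifts along some $\psi_j$. Let $F\supseteq F'$ be the supports, and choose any compatible characters $\chi,\chi'$ of $Z_F,Z_{F'}$. By (1.5b), there are primes $\mathfrak p\subseteq\mathfrak p'$ with $\phi_\chi(\mathfrak p)=P$ and $\phi_{\chi'}(\mathfrak p')=P'$. This pair lifts along some $\nu_j$, and then $F,F'\in\mathcal C_j$. The ratios $\chi/\chi^j_F$ and $\chi'/\chi^j_{F'}$ agree on $S_F\cap S_{F'}$. They therefore define a homomorphism $S_F+S_{F'}\to k^\times$, which extends to some $h\in H$. Now $\theta_\chi=h\circ\theta_{\chi^j_F}$ and $\theta_{\chi'}=h\circ\theta_{\chi^j_{F'}}$, so
$$P=\phi_{\chi^j_F}(h^{-1}\mathfrak p),\qquad P'=\phi_{\chi^j_{F'}}(h^{-1}\mathfrak p').$$
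The pair $h^{-1}\mathfrak p\subseteq h^{-1}\mathfrak p'$ also lifts along $\nu_j$, which proves the claim.

Take $D_j$, $U$ and $g_j$ from (2.2), and define
$$\phi=\psi_j\circ(g_j\times\mathrm{id})\quad\text{on the open set }(U\cup D_j)\times H_0.$$
These open sets cover $X$. Any two of them meet in $U\times H_0$, where the definitions agree by (2.2a). The map $\phi$ is piecewise regular. It is monotone because an open set containing $z'$ contains every $z\le z'$.

Finally, let $P\subseteq P'$ be the image under $\psi_j$ of $z\le z'$. If $z'\in X^\circ$, then also $z\in X^\circ$, and after applying $\mu_N^{-1}\mu_j\times\mathrm{id}$ we may assume $j=N$. In all cases, (2.2b) or (2.2c) gives a point $w'$ over $z'$ at which $g_j\times\mathrm{id}$ is étale. Étale morphisms satisfy going-down, so there is $w\le w'$ over $z$. Then $\phi(w)=P$ and $\phi(w')=P'$. ∎

**3.3 Theorem.** *Let $k$ be any algebraically closed field and $\mathbf q$ any multiplicatively antisymmetric $n\times n$ matrix over $k$. There is a piecewise regular topological quotient map*
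$$\operatorname{spec}\mathcal O(k^n)\to\operatorname{spec}\mathcal O_{\mathbf q}(k^n),$$
*and it restricts to a topological quotient map $k^n\to\operatorname{prim}\mathcal O_{\mathbf q}(k^n)$.*

*Proof.* By (3.2) and (1.6), it suffices to find an atlas with $H_0$ trivial. Write $R=k[y_1,\dots,y_n]$. For each permutation $\pi$, define $\nu_\pi:\mathbb A^n\to\mathbb A^n$ by
$$y_{\pi(i)}=t_1t_2\cdots t_i\qquad(1\le i\le n).$$
This restricts to an automorphism $\mu_\pi$ of the torus. At any point of its image, the nonzero coordinates are $y_{\pi(1)},\dots,y_{\pi(i)}$ for some $i\ge0$. So (3.1a) holds.

Given $\mathfrak p\subseteq\mathfrak p'$, choose a valuation ring $\mathcal V$ of the fraction field of $R/\mathfrak p$ that dominates the localization at $\mathfrak p'$. Divisibility in $\mathcal V$ is a total preorder, so we can choose $\pi$ such that the image of $y_{\pi(i)}$ divides that of $y_{\pi(i+1)}$ for all $i$. These images then have the form $t_1\cdots t_i$ with all $t_l\in\mathcal V$. Hence $\operatorname{spec}\mathcal V\to\operatorname{spec}R$ factors through $\nu_\pi$. The images of the generic and closed points of $\operatorname{spec}\mathcal V$ give the lift required in (3.1b). ∎

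## 4. Equivariant quotient maps

We next prove the converse of (1.7) for quantum affine spaces and apply it to two families of examples.

**4.1.** In this section and the next, $M=\mathbb Z_{\ge0}^n$ and $A=\mathcal O_{\mathbf q}(k^n)$. We identify faces with subsets $T\subseteq\{1,\dots,n\}$, so that $\Gamma_T=\mathbb Z^T$. (The strata in [6] are indexed by the complements.) The sets $\max_TR$ and $\operatorname{prim}_TA$ are single $H$-orbits.

If $\alpha\in S_T$, then $\alpha$ also lies in $S_{T'}$ for $T'=\{i\mid\alpha_i\ne0\}$. So in a coherent family, the value $\chi_T(x_\alpha)$ is the same for all $T$ with $\alpha\in S_T$. Note also that a coherent family for $\mathbf q$ restricts to one for each principal submatrix of $\mathbf q$.

**4.2 Theorem.** *The following conditions are equivalent.*

(a) *There is a coherent family of characters.*

(b) *The cocycle $c$ defining $A$ can be chosen so that $c\equiv1$ on $S_T\times S_T$ for every $T$.*

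(c) *There are $H$-equivariant topological quotient maps $\operatorname{spec}R\to\operatorname{spec}A$ and $\max R\to\operatorname{prim}A$.*

(d) *There is an $H$-equivariant continuous surjection $\operatorname{spec}R\to\operatorname{spec}A$ or $\max R\to\operatorname{prim}A$.*

*Moreover, every $H$-equivariant continuous surjection $\max R\to\operatorname{prim}A$ is one of the maps in* (1.7).

*Proof.* Given (a), divide each $x_\alpha$ with $\alpha\in\bigcup_TS_T$ by its common value $\chi_T(x_\alpha)$. The new basis satisfies (b). Given (b), the rule $\chi_T(x_\alpha)=1$ defines a coherent family. By (1.7), (a) implies (c), and (c) clearly implies (d).

Let $\phi$ be a map as in (d). An $H$-stable ideal of $R$ or $A$ is spanned by monomials. Hence the closure of the orbit of a prime with support $T$ consists of all primes whose support is contained in $T$. By continuity and equivariance, the support of $\phi(\mathfrak p)$ is therefore an order-preserving function $\tau$ of the support of $\mathfrak p$. Since $\phi$ is surjective, $\tau$ is bijective, so it is induced by a permutation of $\{1,\dots,n\}$.

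Suppose that $\phi$ is defined on $\operatorname{spec}R$, and take $P\in\operatorname{prim}_{\tau(T)}A$. Write $P=\phi(\mathfrak p)$ with $\mathfrak p\in\operatorname{spec}_TR$, and choose $\mathfrak m\in\max_TR$ containing $\mathfrak p$. Then $\phi(\mathfrak m)$ contains $P$ and has the same support, so it equals $P$. Thus $\phi(\max_TR)=\operatorname{prim}_{\tau(T)}A$, and we may replace $\phi$ by its restriction to $\max R$.

Points of $\max_{\{i\}}R$ and of $\operatorname{prim}_{\{i\}}A$ have stabilizer $\{h\mid h(\epsilon_i)=1\}$. Since $\phi$ is equivariant, it follows that $\tau$ is the identity.

Let $\mathfrak m_T$ be the point whose coordinates are $1$ on $T$ and $0$ elsewhere. Then $\phi(\mathfrak m_T)=J_T(\ker\chi_T)$ for some character $\chi_T$. By equivariance, $\phi=\phi_{\chi_T}$ on $\max_TR$. It remains to show that $(\chi_T)$ is coherent.

Let $T'\subseteq T$ and $\alpha\in S_T\cap\Gamma_{T'}$. Choose $\beta$ such that $\beta$ and $\alpha+\beta$ both lie in $M\cap\Gamma_{T'}$. The element
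$$a=\bigl(x_\alpha-\chi_T(x_\alpha)\bigr)x_\beta$$
lies in $\phi(\mathfrak m_T)$ and is fixed by $H'=\{h\mid h(\Gamma_{T'})=1\}$. So $a\in\phi(h\mathfrak m_T)$ for all $h\in H'$. The point $\mathfrak m_{T'}$ lies in the closure of $H'\mathfrak m_T$, whence $a\in\phi(\mathfrak m_{T'})$ by continuity. As $x_\beta$ is a unit of $A_{T'}$, we conclude that $\chi_{T'}(x_\alpha)=\chi_T(x_\alpha)$. ∎

The construction in [6] requires $c\equiv1$ on $S_T\times\Gamma_T$, which is stronger than (b). The next example shows that even (b) can fail.

**4.3.** Assume $\operatorname{char}k\ne2$. Let $A$ be generated by six elements, $z$ and $x_i$ for $i\in\mathbb Z/5\mathbb Z$, with relations
$$zx_i=-x_iz,\qquad x_ix_{i+1}=-x_{i+1}x_i,\qquad x_ix_{i+2}=x_{i+2}x_i.$$
Thus two generators anticommute exactly when they are adjacent in a wheel with five spokes.

**Theorem.** *For this algebra there is no $H$-equivariant continuous surjection $k^6\to\operatorname{prim}A$, and none $\operatorname{spec}\mathcal O(k^6)\to\operatorname{spec}A$. The same is true for every $\mathcal O_{\mathbf q}(k^n)$ whose matrix contains this one as a principal submatrix.*

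*Proof.* By (4.1) and (4.2), it suffices to show that the six-generator algebra has no coherent family. Suppose it has one, and write $\chi$ for the common value described in (4.1). Put
$$u_i=zx_ix_{i+1},\qquad v_i=x_{i-1}x_{i+1},\qquad a_i=\chi(x_i).$$
Since $x_{i-1}$ and $x_{i+1}$ commute, $\chi(v_i)=a_{i-1}a_{i+1}$. Likewise $\chi(x_{i-1}^2)=a_{i-1}^2$.

Counting signs shows that each of $u_{i-1}$, $u_i$, $v_i$ and $x_{i-1}^2$ commutes with all four of $z,x_{i-1},x_i,x_{i+1}$. So these four monomials lie in a single algebra $Z_T$, where they satisfy
$$u_{i-1}v_i=zx_{i-1}x_ix_{i-1}x_{i+1}=-x_{i-1}^2u_i.$$
Applying $\chi_T$ gives $\chi(u_{i-1})\,a_{i+1}=-a_{i-1}\,\chi(u_i)$. All these scalars are nonzero. Multiplying the five equations together yields $1=(-1)^5$, a contradiction. ∎

By adjoining further generators, we obtain a counterexample in which $\langle q_{ij}\rangle$ is any prescribed finitely generated subgroup of $k^\times$ containing $-1$. Hence, for the equivariant statement, the hypothesis in [6] is the best possible one that refers only to the group $\langle q_{ij}\rangle$.

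**4.4.** The test cases proposed in [6, 5.6] were the algebras $\mathcal O_{-1}(k^n)$. They turn out not to be counterexamples.

**Proposition.** *Let $q\in k^\times$ be arbitrary, and let $q_{ij}=q$ for all $i<j$. Then the conditions of* (4.2) *hold, for every $n$.*

*Proof.* By [6, Theorem 4.11], we may assume that $q$ has finite even order $t$. Write $\sigma=q^b$, where $b$ is the alternating integral form with $b(\epsilon_i,\epsilon_j)=1$ for $i<j$. Take $c=p^b$ with $p^2=q$.

Every principal submatrix of $b$ of even size has Pfaffian $1$. So $\Gamma_T=\Gamma'\oplus\Gamma''$, where $b$ is unimodular on $\Gamma'$ and $\Gamma''$ is the radical of $b|_{\Gamma_T}$, of rank at most $1$. Hence $S_T=t\Gamma'\oplus\Gamma''$ and $b(S_T,S_T)\subseteq t^2\mathbb Z$. Since $p^{t^2}=(q^t)^{t/2}=1$, condition (4.2b) holds. ∎

## 5. Five or fewer variables

Here we show that no counterexample has fewer than six generators. The obstruction to coherence will be expressed through linking numbers of cycles in the graph of a cube.

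**5.1.** By (4.1), we may adjoin central generators and assume $n=5$.

We may also assume that $Q=\langle q_{ij}\rangle$ is a cyclic $2$-group. Indeed, in general $Q=Q_2\times Q'$, where $Q_2$ is a cyclic $2$-group and $Q'$ has no element of order $2$. Factor $\sigma=\sigma_2\sigma'$ accordingly. Each $S_T$ is the intersection of the corresponding groups for $\sigma_2$ and $\sigma'$. By [6, Lemma 4.2], $\sigma'$ comes from a cocycle $c'$ such that $c'(\alpha,\beta)=1$ whenever $\sigma'(\alpha,\beta)=1$. If $c_2$ satisfies (4.2b) for $\sigma_2$, then $c_2c'$ satisfies it for $\sigma$.

**5.2.** Let $K$ be the graph of the $5$-cube. Its vertices are the subsets $T$, and its oriented edges are the pairs $e=(T,T')$ with $T'=T\sqcup\{i\}$. Put $S_e=S_T\cap S_{T'}$. A *flow* is an element $(\alpha_e)$ of the kernel of the boundary map
$$\partial:\bigoplus_eS_e\to\bigoplus_TS_T.$$
Given a flow, the product
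$$\kappa_T=\prod_{e\text{ into }T}x_{\alpha_e}\prod_{e\text{ out of }T}x_{\alpha_e}^{-1},$$
taken in the commutative algebra $Z_T$, has degree zero and so is a scalar.

**Lemma.** *If $\prod_T\kappa_T=1$ for every flow, then a coherent family exists.*

*Proof.* Choose arbitrary characters $\chi_T$, and define a homomorphism $\delta:\bigoplus_eS_e\to k^\times$ by
$$\delta\bigl((\alpha_e)\bigr)=\prod_{e=(T,T')}\chi_{T'}(x_{\alpha_e})/\chi_T(x_{\alpha_e}).$$
On a flow, $\delta$ takes the value $\prod_T\kappa_T=1$. Since $k^\times$ is divisible, $\delta=\eta\circ\partial$ for some homomorphism $\eta=(\eta_T)$ on $\bigoplus_TS_T$. The characters $x_\alpha\mapsto\chi_T(x_\alpha)/\eta_T(\alpha)$ are compatible along every edge. By (1.4a) they form a coherent family. ∎

**5.3.** Embed $K$ in $\mathbb R^3$ with straight edges and vertices in general position, and project it generically to a plane. At a crossing, let $\operatorname{sgn}(e,e')$ be the sign of the determinant of the directions of $e$ and $e'$.

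Let $\xi$ be an integral $1$-cycle and $\zeta$ a $1$-cycle with coefficients in $Q$, carried by disjoint subgraphs. Define
$$\operatorname{lk}(\xi,\zeta)=\prod_{e\text{ over }e'}\zeta(e')^{\operatorname{sgn}(e,e')\,\xi(e)}\in Q.$$
For a graph, $H_1(-;Q)=H_1(-;\mathbb Z)\otimes Q$, and this formula is the bilinear extension of the usual linking number.

A flow determines cycles $\xi_i$ and $\zeta_i$, for $1\le i\le5$, by
$$\xi_i(e)=(\alpha_e)_i,\qquad\zeta_i(e)=\sigma(\epsilon_i,\alpha_e).$$
Since $\alpha_e\in S_e$, the cycle $\xi_i$ lies in the facet $\{T\mid i\in T\}$, and $\zeta_i$ lies in the opposite facet $\{T\mid i\notin T\}$.

**Lemma.** $\displaystyle\prod_T\kappa_T\cdot\prod_{i=1}^5\operatorname{lk}(\xi_i,\zeta_i)=1.$

*Proof.* Attach the monomial $m_e=x_{\alpha_e}$ to each edge $e$. Reverse edges as necessary so that all run from left to right, inverting $m_e$ and negating $\alpha_e$ when $e$ is reversed. This changes neither the $\kappa_T$ nor the linking numbers.

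For a vertical line that avoids the vertices and crossings, let $\Pi$ be the product of the $m_e$ over the edges it meets, read from top to bottom. Move the line from left to right. On passing a vertex $T$, the product $\Pi$ is divided by $\kappa_T$. On passing a crossing where $e$ has smaller slope than $e'$, so that $\operatorname{sgn}(e,e')=1$, it is divided by $\sigma(\alpha_e,\alpha_{e'})$. Since $\Pi=1$ at both ends,
$$\prod_T\kappa_T\cdot\prod_{\text{crossings}}\sigma(\alpha_e,\alpha_{e'})^{\operatorname{sgn}(e,e')}=1.$$
Each crossing factor is symmetric in $e$ and $e'$, so we may take $e$ to be the edge passing over. Now substitute $\sigma(\alpha_e,\alpha_{e'})=\prod_i\zeta_i(e')^{\xi_i(e)}$. ∎

**5.4.** Let $K_0$ be the graph of the $4$-cube, with vertices the subsets of $\{1,2,3,4\}$. It lies in the boundary $S^3$ of that cube, and a Schlegel diagram places it in $\mathbb R^3$ with straight edges. A simple cycle in a facet bounds the cone from the center of that facet, and this cone meets $K_0$ only in the cycle. Therefore:

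$(*)$ A cycle of $K_0$ contained in a facet has linking number zero with every cycle disjoint from it.

**Lemma.** *Let $\omega:\Gamma\to Q$ be a homomorphism, and let*
$$\mathcal B=\{T\subseteq\{1,2,3,4\}\mid\omega(S_T)=1\}.$$
*Every cycle of $K_0$ with vertices in $\mathcal B$ has linking number zero with every cycle with vertices outside $\mathcal B$.*

*Proof.* Suppose not. The cycles of a graph are generated by its chordless cycles. So there are chordless cycles $C$ in $\mathcal B$ and $C'$ outside $\mathcal B$ with nonzero linking number. By $(*)$, each uses all four coordinate directions, and so uses each direction at least twice. As $K_0$ has sixteen vertices, both cycles are octagons, and their vertex sets are $\mathcal B$ and its complement. It follows that every vertex of $K_0$ has exactly two neighbors in $\mathcal B$.

Read the directions of the edges around $C$. The pattern $aa$ is impossible, and $aba$ would give a chord. If $abca$ occurred, starting at a vertex $v$, then the neighbor of $v$ in direction $b$ would have three neighbors in $\mathcal B$. So each direction recurs after exactly four steps. Now $\varnothing\in\mathcal B$, and after renumbering, $C$ leaves $\varnothing$ in the directions $1,2,3,4,1,2,3,4$. In particular,
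$$\{1\},\ \{1,2,3\}\in\mathcal B\qquad\text{and}\qquad\{1,3\},\ \{2,3\}\notin\mathcal B.$$

Put $\omega_i=\omega(\epsilon_i)$, so that $\omega_1=1$. Let $d_{ij}$ be the order of $q_{ij}$, so that $S_{\{i,j\}}=d_{ij}\Gamma_{\{i,j\}}$. Let $d$ be the largest of $d_{12},d_{13},d_{23}$. These orders are powers of $2$, so $d\Gamma_{\{1,2,3\}}\subseteq S_{\{1,2,3\}}$, and hence $\omega_2^d=\omega_3^d=1$.

Since $\{1,3\}$ and $\{2,3\}$ are not in $\mathcal B$, we must have $d_{13},d_{23}<d$. Thus $q_{12}$ has order $d$, and we can write
$$q_{13}=q_{12}^a,\qquad q_{23}=q_{12}^b,\qquad\omega_2=q_{12}^l.$$
Direct substitution shows that $b\epsilon_1-a\epsilon_2+\epsilon_3\in S_{\{1,2,3\}}$. Therefore $\omega_3=\omega_2^a=q_{13}^l$. Together with $\omega_1=1$, this gives $\{1,3\}\in\mathcal B$, a contradiction. ∎

**5.5 Theorem.** *If $n\le5$, then for every $\mathbf q$ there are $H$-equivariant topological quotient maps*
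$$\operatorname{spec}\mathcal O(k^n)\to\operatorname{spec}\mathcal O_{\mathbf q}(k^n)\qquad\text{and}\qquad k^n\to\operatorname{prim}\mathcal O_{\mathbf q}(k^n),$$
*and the fibers of the second map are the $S_T^\perp$-orbits in the strata. If $\operatorname{char}k\ne2$, this assertion is false for every $n\ge6$.*

*Proof.* The last statement is (4.3). For the first, make the reductions of (5.1), and let $|Q|=2^s$. By (1.7), (5.2) and (5.3), it suffices to find an embedding of $K$ such that $\operatorname{lk}(\xi_i,\zeta_i)=1$ for every flow and every $i$.

Place each vertex $T$ of $K$ at a generic point very near the vertex $T\setminus\{5\}$ of $K_0$. If two cycles of $K$ project into disjoint subgraphs of $K_0$, then they have the same linking number as their projections. For $i\le4$, the cycles $\xi_i$ and $\zeta_i$ project into opposite facets of $K_0$. So $\operatorname{lk}(\xi_i,\zeta_i)=1$ by $(*)$.

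The cycles $\xi_5$ and $\zeta_5$ lie on the two copies of $K_0$ in $K$, and we index the vertices of both copies by subsets of $\{1,2,3,4\}$. For $0\le r\le s$, let $\mathcal B_r$ be the set defined in (5.4) for $\omega=\sigma(\epsilon_5,-)^{2^r}$. These sets increase with $r$, and $\mathcal B_s$ contains every vertex.

If $\alpha\in S_{T\cup\{5\}}$ and $\beta\in S_T$, then
$$1=\sigma(\alpha,\beta)=\sigma(\epsilon_5,\beta)^{\alpha_5}.$$
When $T\notin\mathcal B_r$, this forces $2^{r+1}\mid\alpha_5$. So $\xi_5$ is divisible by $2^{r+1}$ on every edge having an end outside $\mathcal B_r$.

It follows that
$$\xi_5=\sum_{r=0}^s2^r\xi^{(r)}$$
for integral cycles $\xi^{(r)}$ with vertices in $\mathcal B_r$. Indeed, suppose that $\xi_5-\sum_{l<r}2^l\xi^{(l)}=2^r\eta$ with $\eta$ an integral cycle. Then $\eta$ modulo $2$ is a cycle in the subgraph induced on $\mathcal B_r$. Lift it to an integral cycle $\xi^{(r)}$ in that subgraph and continue. At the last step, take $\xi^{(s)}=\eta$.

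On the other hand, the definition of $\mathcal B_r$ shows that $\zeta_5^{2^r}$ is trivial on every edge having an end in $\mathcal B_r$. Therefore, by (5.4),
$$\operatorname{lk}(\xi_5,\zeta_5)=\prod_{r=0}^s\operatorname{lk}\bigl(\xi^{(r)},\zeta_5^{2^r}\bigr)=1.\qquad∎$$

## 6. Quantum toric varieties

Finally, we return to an arbitrary monoid $M$ as in (1.1). The algebras $k^cM$ are the quantum affine toric varieties discussed in [4, Section 4]. For them, quotient maps were obtained in [6, Theorem 6.3] and [4] under the hypothesis on $-1$, which we now remove. We do not assume that $kM$ is normal.

**6.1.** Let $C=\{v\in\operatorname{Hom}(\Gamma,\mathbb R)\mid v(M)\ge0\}$. This is a rational polyhedral cone containing no line. Put $m=\dim C$ and $\Gamma_0=\Gamma\cap C^\perp$. The group $M_0$ of units of $M$ has finite index in $\Gamma_0$. Choose a splitting $\Gamma=\Gamma_1\oplus\Gamma_0$. Then $H=\mathbb T\times H_0$, where $\mathbb T=\operatorname{Hom}(\Gamma/\Gamma_0,k^\times)$ and $H_0=\operatorname{Hom}(\Gamma/\Gamma_1,k^\times)$.

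**Lemma.** *If $m\ge1$, there is an atlas for this decomposition of $H$.*

*Proof.* We use two standard facts [8, Chapter I, §2]. Every rational fan has a smooth subdivision, and a subdivision induces a proper birational morphism of toric varieties.

Subdivide $C$ barycentrically, using one rational ray in the relative interior of each nonzero face, and then refine to a smooth fan. Each maximal cone of this fan is spanned by a basis $v_1,\dots,v_m$ of $\operatorname{Hom}(\Gamma/\Gamma_0,\mathbb Z)$. It defines an isomorphism
$$\mu:(k^\times)^m\to\mathbb T,\qquad\mu(t)(\alpha)=\prod_it_i^{v_i(\alpha)}.$$
Since $v_i(M)\ge0$, this extends to a morphism $\nu:\mathbb A^m\times H_0\to\operatorname{spec}R$.

The support of $\nu(t,h)$ is $M\cap v^\perp$, where $v=\sum_{t_i=0}v_i$. It is an order-reversing function of the smallest face of $C$ containing $v$. All these vectors $v$ lie in one cone of the barycentric subdivision, so the faces in question belong to one flag. This gives (3.1a).

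The domains of the maps $\nu$ form an open cover of the toric variety of the fan. That variety is proper and birational over the normalization of $\operatorname{spec}R$, so it maps onto $\operatorname{spec}R$ by a closed map. Every pair $\mathfrak p\subseteq\mathfrak p'$ therefore lifts to a pair $z\le z'$, and any chart containing $z'$ also contains $z$. This gives (3.1b). ∎

**6.2 Theorem.** *Let $k$ be an algebraically closed field, $M$ a finitely generated submonoid of a free abelian group, and $c$ any $2$-cocycle on that group with values in $k^\times$. There is a piecewise regular topological quotient map*
$$\operatorname{spec}kM\to\operatorname{spec}k^cM,$$
*and it restricts to a topological quotient map $\max kM\to\operatorname{prim}k^cM$.*

*Proof.* We may normalize $c$ and assume that $M$ generates the group. If $m=0$, then $M$ is a group and is its own only face, so (1.7) applies. Otherwise, (6.1) and (3.2) give a piecewise regular, monotone map $\phi:\mathbb A^m\times H_0\to\operatorname{spec}A$ that lifts inclusions.

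Choose $d\ge1$ with $d\Gamma_0\subseteq M_0$. For $\alpha=\alpha_1+\alpha_0\in M$, with $\alpha_i\in\Gamma_i$, we have $d\alpha_1=d\alpha-d\alpha_0\in M$. The elements $d\alpha_1$ form a finitely generated submonoid $M_1\subseteq M\cap\Gamma_1$ of rank $m$, and $dM\subseteq M_1\oplus M_0$. Hence $R$ is finite over its subalgebra $kM_1\otimes kM_0$. Noether normalization of $kM_1$, together with an isomorphism $\operatorname{spec}kM_0\cong H_0$, now gives a finite surjective morphism
$$f:\operatorname{spec}R\to\mathbb A^m\times H_0.$$
By lying-over and going-up, every pair $z\le z'$ lifts along $f$. So $\phi\circ f$ is piecewise regular, is monotone, and lifts inclusions. The theorem follows from (1.6). ∎

**6.3 Remark.** Theorem 6.3 of [6] covers, under its hypothesis on $-1$, twists of all commutative affine algebras graded by torsionfree abelian groups. The proof above depends on toric charts, and we do not know whether the hypothesis can be dropped in that generality. By (4.3), the quotient maps could not in general be equivariant.
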